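\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Stefan problem with convection]{The Stefan problem with natural convection: uniqueness of weak solutions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-phase Stefan problem with convection
\[
\left\{\begin{array}{ll}
\medskip u_t+v\cdot\nabla u=\Delta u,\quad -\Delta v+\nabla p=f(x,u),\quad \dv v=0 & \mbox{in the melt},\\
u=0,\quad u_t=|\nabla u|^2,\quad v=0 & \mbox{on the free boundary},
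\end{array}\right.
\]
in a heated planar container. For sharp-interface problems of this type, weak solutions have been known to exist since the work of Cannon, DiBenedetto and Knightly. Uniqueness has been available only while the interface is smooth, or after the coupling is removed or regularized. We prove that the problem above has exactly one weak solution for all time. The data may be of any size, and the solid may break up or disappear. The proof compares two solutions through the time by which one lags behind the other, and uses no smoothness of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the free boundary problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\medskip u_t+v\cdot\nabla u=\Delta u & \mbox{for } x\in\Omega(t),\ t>0,\\
\medskip -\Delta v+\nabla p=f(x,u),\quad \dv v=0 & \mbox{for } x\in\Omega(t),\ t>0,\\
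\medskip u=0,\quad u_t=|\nabla u|^2,\quad v=0 & \mbox{for } x\in\Gamma(t),\ t>0,\\
\medskip u=u_0,\quad v=0 & \mbox{for } x\in\partial D,\ t>0,\\
u(0,x)=u_0(x) & \mbox{for } x\in\Omega(0)=\Omega_0.
\end{array}\right.
\end{equation}
Here $D\subset\R^2$ is a bounded smooth container and $\Omega(t)\subset D$ is the part filled with liquid. The free boundary $\Gamma(t)=D\cap\partial\Omega(t)$ separates the liquid from a solid, which is held at rest at the melting temperature $0$. The unknowns $u$, $v$, $p$ are the temperature, velocity and pressure. The force $f:\overline D\times\R\to\R^2$ is a given Lipschitz function, and $f=(0,cu)$ represents buoyancy in the Boussinesq approximation. The Stokes system corresponds to infinite Prandtl number. The other physical constants have been scaled into $u_0$ and $f$.

When $f=0$, \eqref{main} is the classical one-phase Stefan problem. Its weak solution is global and unique, whatever singularities the interface develops \cite{Ka,Fr,Duv}. In a real melt, convection carries much of the heat and shapes the interface (see, for example, \cite{FPD}). The coupled problem has been studied with one or two phases, and with the Stokes or the Navier--Stokes equations in the liquid. In outline, the following is known for these models.

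\smallskip
{\bf Theorem A.}
\begin{enumerate}
\item[(i)] Weak solutions exist in the steady case \cite{CDK1}, and in the time-dependent case in two \cite{CDK2} and three \cite{DO} dimensions.
\item[(ii)] Smooth compatible data give a classical solution for a short time \cite{BD,KT}.
\item[(iii)] The problem is well posed if the velocity is prescribed, or if the jump of the enthalpy is smoothed out \cite{BCD}.
\end{enumerate}
\smallskip

To our knowledge, uniqueness of weak solutions has not been proved for any sharp-interface version of the coupled problem. The difficulty lies in the dependence of the flow on the domain. A solid disc of radius $r$ changes the enthalpy by an amount of order $r^2$, but it changes a planar Stokes flow by an amount of order $1/|\log r|$. Hence the velocity is not a Lipschitz function of the enthalpy in $L^1$ or $H^{-1}$, the norms in which the Stefan problem is a contraction. The coupled system has no comparison principle either. The difficulty cannot be avoided, since a melting body may split and its pieces shrink to points.

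We settle the uniqueness question for \eqref{main}. Throughout, $\Omega_0=D\setminus K_0$, where $K_0\subset D$ is the closure of a smooth open set, and
\begin{equation}\label{data}
u_0\in C^2(\overline\Omega_0),\qquad u_0>0\mbox{ in }\overline\Omega_0\setminus\partial K_0,\qquad u_0=0\mbox{ and }\nabla u_0\ne0\mbox{ on }\partial K_0.
\end{equation}
We put $u_0=0$ in $K_0$. Weak solutions are defined in Section 2.

\begin{thm}\label{thm1}
Assume \eqref{data}. For every $T>0$, problem \eqref{main} has exactly one weak solution on $[0,T]$.
\end{thm}

The same estimate gives a rate for a natural way of decoupling \eqref{main}. Fix $\tau>0$ and compute the velocity at time $t$ from the liquid region and the temperature at time $t-\tau$. On each time interval of length $\tau$, one then only has to solve a Stefan problem with a known drift. Let $u^\tau$ and $\Omega^\tau(t)$ be the resulting temperature and liquid region, as constructed in the Appendix. Liquid regions at negative times are understood to equal $\Omega_0$.

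\begin{thm}\label{thm2}
Let $T>0$ and $\gamma\in(0,1)$, and let $u$ be the solution in Theorem \ref{thm1}. For all small $\tau>0$ and all $t\in[0,T]$,
\[
\Omega(t-\tau^\gamma)\subset\Omega^\tau(t),\qquad \Omega^\tau(t-\tau^\gamma)\subset\Omega(t),\qquad
\Big\|\int_0^t(u^\tau-u)\,ds\Big\|_{L^\infty(D)}\le C\tau^\gamma .
\]
\end{thm}

Thus the approximation is almost first order accurate in the time at which each point melts, also through changes of topology.

We measure the distance between two solutions by a time lag $\Lambda$. The liquid region expands, so the Stokes solution operators form an increasing family with bounded variation in time. A lag $\Lambda$ therefore changes the time integral of the velocity by only about $\Lambda|\log\Lambda|^{1/2}$, however abruptly the flow reacts to a change of topology. Conversely, a De Giorgi iteration in which time shifts serve as levels bounds the lag by this change. The logarithm is weak enough for the two estimates to force $\Lambda=0$.

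\begin{rem}\label{limits}
\begin{itemize}
\item[(i)] The proof uses that the solid only melts, that the fluid has no inertia, and that the dimension is two. We do not settle uniqueness for two phases, for the time-dependent Stokes or Navier--Stokes equations, or in three dimensions.
\item[(ii)] Our velocity is the variational solution of the Stokes problem in the open set $\Omega(t)$. Penalty methods such as those of \cite{CDK1,CDK2} give a formally weaker no-slip condition, namely $v=0$ almost everywhere in the solid. The two conditions agree when $\Omega(t)$ is a Lipschitz domain. We prove both existence and uniqueness under the variational condition.
\end{itemize}
\end{rem}

The use of bounded variation in place of a Lipschitz condition is in the spirit of Bressan's uniqueness theorem for discontinuous ordinary differential equations \cite{Br}. The time integral of the temperature was introduced into the Stefan problem by Duvaut \cite{Duv}. Our only information on the free boundary comes from the growth, nondegeneracy and porosity arguments for the obstacle problem \cite{Ca,KKPS}, which we adapt to a rough drift.

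Section 2 defines weak solutions and proves estimates for a single solution. Section 3 compares two solutions. Its main result is Theorem \ref{lag}, from which Theorems \ref{thm1} and \ref{thm2} are deduced. The Appendix (Section 4) constructs the delayed solutions.

\section{Weak solutions}

Fix $T>0$ and put $Q=(0,T)\times D$. We write $\|\cdot\|_q$ for the norm of $L^q(D)$, and $H=H_0^1(D;\R^2)$ with $\|\phi\|_H=\|\nabla\phi\|_2$. Recall that $H\subset L^q$ for all $q<\infty$.

For an open set $A\subset D$, let $V(A)$ be the closure in $H$ of the smooth divergence-free fields with compact support in $A$. For $h\in L^2(D;\R^2)$, the Stokes flow $R_Ah\in V(A)$ is defined by
\[
\int_D\nabla R_Ah:\nabla\phi=\int_Dh\cdot\phi\quad\mbox{for all }\phi\in V(A).
\]
Equivalently, $R_A=P_A(-\Delta)^{-1}$, where $P_A$ is the orthogonal projection of $H$ onto $V(A)$. In particular $\|R_Ah\|_H\le C\|h\|_2$, uniformly in $A$.

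Given a temperature $u\ge0$ and a velocity $v$, we set
\[
w(t,x)=\int_0^tu\,ds,\qquad F(t,x)=\int_0^tuv\,ds,\qquad \Omega(t)=\Omega_0\cup\{x\in D: w(t,x)>0\}.
\]
We denote the indicator functions of $\Omega(t)$ and $\Omega_0$ by $\chi(t)$ and $\chi_0$. For $t<0$ we use the conventions $u(t)=u_0$, $w(t)=0$ and $\Omega(t)=\Omega_0$.

\begin{defi}\label{def}
Let $v\in L^\infty(0,T;H)$ be divergence free. A nonnegative $u\in H^1(Q)\cap L^\infty(Q)$ {\rm solves the Stefan problem with drift} $v$ if $u=u_0$ on the parabolic boundary of $Q$ and, for every $t\in[0,T]$,
\begin{equation}\label{weak}
u+\chi-u_0-\chi_0=\dv(\nabla w-F)\quad\mbox{in }\mathcal D'(D).
\end{equation}
Let $\tau\in[0,1]$. We call $(u,v)$ a {\rm $\tau$-solution} if, in addition,
\begin{equation}\label{stokes}
v(t)=R_{\Omega(t-\tau)}f(\cdot,u(t-\tau))\quad\mbox{for a.e. }t\in(0,T).
\end{equation}
A {\rm weak solution} of \eqref{main} is a $0$-solution.
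\end{defi}

Equation \eqref{weak} is the time integral of the usual enthalpy equation $(u+\chi)_t+\dv(uv)=\Delta u$. Since $F(t)\in L^q$ and $w=tu_0$ on $\partial D$, it gives $w(t)\in W^{1,q}(D)$ for all $q<\infty$. Hence $w$ is continuous and $\Omega(t)$ is open, so that \eqref{stokes} makes sense. The trace theorem gives $H^1(Q)\subset C([0,T];H^{1/2}(D))$, and we use \eqref{stokes} to define $v(t)$ for every $t$.

For a.e. $x$, a function in $H^1(Q)$ is continuous in $t$. For $x\in K_0$ let $t^*(x)=\sup\{t\le T:w(t,x)=0\}$, so that $u(\cdot,x)=0$ on $[0,t^*(x)]$. Testing \eqref{weak} with $\zeta_t$ and integrating by parts in time, we find
\begin{equation}\label{melt}
\int_{t_0}^{t_1}\!\!\int_D\big(u_t\zeta+\nabla u\cdot\nabla\zeta+\zeta\,v\cdot\nabla u\big)=-\int_{\Omega(t_1)\setminus\Omega(t_0)}\zeta(t^*(x),x)\,dx .
\end{equation}
This holds first for smooth $\zeta$, and then by density for all $\zeta\in H^1(Q)$ vanishing on $(0,T)\times\partial D$.

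In Sections 2 and 3, constants may depend on $D$, $K_0$, $u_0$, $f$, $T$, and on a bound for the solutions involved in $H^1(Q)\cap L^\infty(Q)$. They never depend on the delays. We use two standard facts. If $Z$ vanishes on $(0,T)\times\partial D$, then
\begin{equation}\label{lady}
\|Z\|_{L^4(Q)}^2\le C\Big(\sup_t\|Z(t)\|_2^2+\|\nabla Z\|_{L^2(Q)}^2\Big).
\end{equation}
The other is Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}. Let $\psi\ge0$ be nonincreasing, $\alpha>0$ and $q>1$, and suppose that $\psi(k')\le N(k'-k)^{-\alpha}\psi(k)^q$ for $k'>k\ge k_0$. Then
\begin{equation}\label{stam}
\psi(k_0+d)=0,\quad\mbox{where }d^\alpha=2^{\alpha q/(q-1)}N\psi(k_0)^{q-1}.
\end{equation}

We first examine the Stokes flow in nested domains. For $0<\rho\le1/2$, let $J_\rho$ be the standard mollification at scale $\rho$, applied to functions extended by zero. The Fourier transform and the Gagliardo--Nirenberg inequality give
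\begin{equation}\label{moll}
|J_\rho\phi(x)|\le C|\log\rho|^{1/2}\|\phi\|_H,\qquad \|\phi-J_\rho\phi\|_8\le C\rho^{1/4}\|\phi\|_H .
\end{equation}

\begin{lem}\label{nested}
There are functions $\cE(A)\in[0,C]$ and $\cG_x(A)\in[0,C|\log\rho|]$, nondecreasing in the open set $A$, with $\cE$ independent of $\rho$, such that for $A\subset A'$, $x\in D$ and $h\in H^{1/2}(D;\R^2)$,
\begin{align*}
\|R_{A'}h-R_Ah\|_H&\le\big(\cE(A')-\cE(A)\big)^{1/2}\|h\|_{H^{1/2}},\\
|J_\rho(R_{A'}h-R_Ah)(x)|&\le\big(\cG_x(A')-\cG_x(A)\big)^{1/2}\big(\cE(A')-\cE(A)\big)^{1/2}\|h\|_{H^{1/2}} .
\end{align*}
\end{lem}

\begin{proof}
In two dimensions, the embeddings $H^{1/2}\subset L^2$ and $L^2\subset H^{-1}$ have singular values $O(k^{-1/4})$ and $O(k^{-1/2})$. Hence $S=(-\Delta)^{-1}:H^{1/2}\to H$ has singular values $O(k^{-3/4})$ and is a Hilbert--Schmidt operator. Let $j_x:H\to\R^2$ be the map $\phi\mapsto J_\rho\phi(x)$, and put
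\[
\cE(A)=\|P_AS\|_{HS}^2,\qquad \cG_x(A)=\|j_xP_A\|_{HS}^2 .
\]
The bound on $\cG_x$ follows from \eqref{moll}. As $V(A)\subset V(A')$, the operator $P=P_{A'}-P_A$ is an orthogonal projection whose range is orthogonal to $V(A)$. Therefore $\|PS\|_{HS}^2=\cE(A')-\cE(A)$ and $\|j_xP\|_{HS}^2=\cG_x(A')-\cG_x(A)$. Both estimates follow from $R_{A'}h-R_Ah=P(PSh)$.
\end{proof}

\begin{lem}\label{maximal}
Let $v(t)=R_{A(t)}h(t)$, where $A(t)$ is a nondecreasing family of open sets and $\|h\|_{H^1(Q)}\le C$. Then there are functions $v^*$ and $r$ on $D$, with $\|v^*\|_8\le C$ and $\|r\|_8\le C\rho^{1/4}$, such that for every $t$,
\[
|v(t)|\le v^*\quad\mbox{and}\quad|v(t)-J_\rho v(t)|\le r\quad\mbox{a.e. in }D.
\]
\end{lem}

\begin{proof}
We use Kolmogorov's chaining argument. The function $\omega(t)=\cE(A(t))+\int_0^t\|h_t\|_2^2$ is bounded and nondecreasing. By Lemma \ref{nested},
\[
\|v(t)-v(s)\|_H^2\le C\big(\omega(t)-\omega(s)\big)\quad\mbox{for }s<t .
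\]
Divide $[0,\omega(T)+1)$ into $2^n$ equal half-open intervals. Choose a point in each nonempty preimage under $\omega$, and let $\pi_nt$ be the point chosen in the preimage that contains $t$. Then $v(\pi_nt)\to v(t)$ in $H$. The differences $v(\pi_nt)-v(\pi_{n-1}t)$ have norm at most $C2^{-n/2}$ and take at most $2^n$ values. So for any bounded linear map $\mathcal L:H\to L^8$,
\[
\Big\|\max_t\big|\mathcal Lv(\pi_nt)-\mathcal Lv(\pi_{n-1}t)\big|\Big\|_8\le C\|\mathcal L\|\,2^{n/8-n/2}.
\]
Summing over $n$, we obtain a majorant of all the functions $|\mathcal Lv(t)|$, with $L^8$ norm at most $C\|\mathcal L\|$. Take $\mathcal L=I$ and $\mathcal L=I-J_\rho$.
\end{proof}

Lemma \ref{maximal} applies to the velocity of any $\tau$-solution. In particular $|F|\le v^*w$.

We turn to the temperature. The next lemma compares solutions with different drifts, up to an arbitrarily small loss in the exponent.

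\begin{lem}\label{compare}
Let $0<T'\le T$ and $Q'=(0,T')\times D$. Let $z_1,z_2\in H^1(Q')$ be nonnegative and bounded by $C_0$, and let $v_1,v_2$ be divergence free and bounded by $C_0$ in $L^\infty(0,T';H)$. Put
\[
\mathcal B_i(\zeta,t)=\int_0^t\!\!\int_D\big(\zeta\,\partial_tz_i+\nabla z_i\cdot\nabla\zeta+\zeta\,v_i\cdot\nabla z_i\big).
\]
Suppose that $\mathcal B_1(\zeta,t)\le0\le\mathcal B_2(\zeta,t)$ for all $t\le T'$ and all nonnegative $\zeta\in H^1(Q')$ that vanish on $(0,T')\times\partial D$ and a.e. on $\{z_1=0\}$. Let $\epsilon>0$. If $z_1^{1+\epsilon}\le C_0z_2$ on the parabolic boundary of $Q'$, then $z_1^{1+\epsilon}\le Cz_2$ in $Q'$, where $C=C(\epsilon,C_0,D,T)$.
\end{lem}

\begin{proof}
For $\beta>0$, and $\kappa\ge1$ to be chosen, set
\[
y_\beta=\me^{-\kappa t}(z_1-\beta z_2),\qquad \mu(\beta)=\operatorname*{ess\,sup}_{Q'}\,(y_\beta)_+ .
\]
On the parabolic boundary, $y_\beta\le k_0:=(C_0/\beta)^{1/\epsilon}$. For $k\ge k_0$, put $Z=(y_\beta-k)_+$ and use $\zeta=\me^{-\kappa t}Z$ in the inequality $\mathcal B_1\le\beta\mathcal B_2$. Since the drifts are divergence free,
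\[
\frac12\|Z(t)\|_2^2+\int_0^t\!\!\int_D\big(|\nabla Z|^2+\kappa Z^2\big)\le\int_0^t\!\!\int_D\beta\me^{-\kappa s}z_2\,|v_1-v_2|\,|\nabla Z| .
\]
Where $y_\beta>0$ we have $\beta\me^{-\kappa s}z_2\le2y_{\beta/2}\le2\mu(\beta/2)$. Let $\psi(k)=|\{y_\beta>k\}|$. As $v_1-v_2$ is bounded in $L^8(Q')$, H\"older's inequality and \eqref{lady} give
\[
\|Z\|_{L^4(Q')}+\kappa^{1/2}\|Z\|_{L^2(Q')}\le C\mu(\beta/2)\psi(k)^{3/8},
\]
with $C$ independent of $\kappa$. By interpolation, for $k'>k$,
\[
(k'-k)^3\psi(k')\le\|Z\|_{L^3(Q')}^3\le\big(C\kappa^{-1/6}\mu(\beta/2)\big)^3\psi(k)^{9/8}.
\]
Now \eqref{stam} yields $\mu(\beta)\le(C_0/\beta)^{1/\epsilon}+C\kappa^{-1/6}\mu(\beta/2)$. Fix $\kappa$ so that $C\kappa^{-1/6}\le2^{-1-1/\epsilon}$. Iterating, we see that $\beta^{1/\epsilon}\mu(\beta)$ is bounded for $\beta\ge1$. Thus
\[
z_1\le\beta z_2+C_1\beta^{-1/\epsilon}\quad\mbox{for all }\beta\ge1,
\]
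where we may assume $C_1\ge C_0$. At a point with $z_1>0$, the choice $\beta=(2C_1/z_1)^\epsilon$ gives the result.
\end{proof}

For a $\tau$-solution, define
\[
m(t,x)=\max_{0\le s\le t}u(s,x).
\]

\begin{lem}\label{mono}
For each $\epsilon>0$ there is $C_\epsilon$ such that, for a.e. $x$,
\[
m(s,x)^{1+\epsilon}\le C_\epsilon u(t,x)\quad\mbox{whenever }0\le s\le t\le T.
\]
\end{lem}

\begin{proof}
By \eqref{data}, for a large constant $c_1$ the function $\varphi=u_0+c_1u_0^2$ is subharmonic in $\Omega_0$ near $\partial K_0$. Hence $\Delta\varphi\ge-c_2\varphi$ in $\mathcal D'(D)$ for some $c_2>0$. Apply Lemma \ref{compare} to $z_1=\me^{-c_2t}\varphi$ with drift $0$, and $z_2=u$ with drift $v$. Admissible test functions vanish on $K_0$, so $\mathcal B_2=0$ by \eqref{melt}. We conclude that
\begin{equation}\label{init}
u_0^{1+\epsilon}\le Cu(\sigma,\cdot)\quad\mbox{for all }\sigma\in[0,T].
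\end{equation}

Next let $0<\sigma<T$, and take $z_1=u$ and $z_2=u(\cdot+\sigma)$ on $(0,T-\sigma)\times D$, each with its own drift. By \eqref{melt}, $\mathcal B_1\le0$. Also $-\mathcal B_2$ is an integral of $\zeta(t^*(x)-\sigma,x)$ over points $x\in K_0$ with $t^*(x)\ge\sigma$. This is zero, because $z_1(\cdot,x)=0$ up to time $t^*(x)$. The boundary inequality follows from \eqref{init}. Hence $u^{1+\epsilon}\le Cu(\cdot+\sigma)$ a.e., with $C$ independent of $\sigma$. Taking rational $\sigma$ and using continuity in time finishes the proof.
\end{proof}

In particular, $u(t,\cdot)>0$ a.e. in $\Omega(t)$. We need a quantitative form of this fact. Its proof uses Serrin's Harnack inequality \cite{Se}, in the following form. Suppose that $z\ge0$ solves $\dv(\nabla z-F)=g$ in a disc $B_{4R}\subset D$, with $|F|\le v^*z$, $\|v^*\|_8\le C$ and $|g|\le C$. Then
\begin{equation}\label{harnack}
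\sup_{B_R}z\le C_H\Big(\inf_{B_R}z+R^2\Big),
\end{equation}
where $C_H\ge1$ does not depend on the disc.

\begin{lem}\label{moment}
There is $\sigma_0>0$ such that $\int_{\Omega(t)}m(t,x)^{-\sigma_0}dx\le C$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
In $\Omega_0$ we have $m\ge u_0$, and $u_0^{-1/2}$ is integrable by \eqref{data}. In $K_0$ we have $m\ge w/T$. Fix $t$, write $w=w(t,\cdot)$, and put
\[
N(y)=|\{x\in K_0:0<w(x)<y\}| .
\]
It suffices to show that $N(y)\le Cy^\alpha$ for some $\alpha>0$. In the interior of $K_0$, equation \eqref{weak} reads $\dv(\nabla w-F)=u+\chi$. The right side is bounded, and it is at least $1$ where $w>0$.

\smallskip\noindent
{\bf Step 1:} {\it Nondegeneracy.}
We claim that for some $R_0>0$,
\begin{equation}\label{nondeg}
\sup_{B_R(x)}w>R^2/20\quad\mbox{if }w(x)>0,\ R\le R_0\mbox{ and }B_R(x)\subset K_0 .
\end{equation}
Suppose that $w\le R^2/20$ in $B_R(x)$. Let $z\in W_0^{1,8}(B_R(x))$ solve $\Delta z=\dv F$. If $R_0$ is small, then
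\[
|z|\le CR^{3/4}\|F\|_{L^8(B_R(x))}\le CR^{3/4}\sup_{B_R(x)}w\le R^2/160 .
\]
Let $x'\in B_{R/2}(x)$ with $w(x')>0$. The function $w-z-|\cdot-x'|^2/4$ is subharmonic in $\{w>0\}\cap B_R(x)$. It is negative on $\partial B_R(x)$ and at most $R^2/160$ on $\{w=0\}$. Hence $w(x')\le R^2/80$. So $w\le(R/2)^2/20$ in $B_{R/2}(x)$. Repeating the argument gives $w(x)=0$, which proves \eqref{nondeg}.

\smallskip\noindent
{\bf Step 2:} {\it A covering argument.}
Let $y>0$ be so small that $R=(40C_Hy)^{1/2}\le R_0$. The points within distance $8R$ of $\partial K_0$ fill a set of measure at most $C\sqrt y$. Let $x$ be any other point of $K_0$ with $0<w(x)<y$. By \eqref{nondeg} there is $x'\in B_R(x)$ with $w(x')>2C_Hy$. By \eqref{harnack},
\[
w\ge y\mbox{ in }B_{\sqrt y}(x'),\qquad w<C_1y\mbox{ in }B_{2R}(x),
\]
for a constant $C_1>1$. So a fixed fraction of $B_{2R}(x)$ lies in $K_0\cap\{y\le w<C_1y\}$. Vitali's covering lemma gives
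\[
N(y)\le C\sqrt y+C\big(N(C_1y)-N(y)\big).
\]
Thus $N(y)\le\frac C{1+C}N(C_1y)+\sqrt y$ for small $y$, and iteration yields $N(y)\le Cy^\alpha$.
\end{proof}

\section{Time lag between two solutions}

In this section $(u_i,v_i)$ is a $\tau_i$-solution for $i=1,2$, and all associated quantities carry the index $i$. For $t\in[0,T]$, the {\it lag} $\Lambda(t)$ is the least $\eta\ge0$ such that
\[
w_1(s-\eta,\cdot)\le w_2(s,\cdot)\quad\mbox{and}\quad w_2(s-\eta,\cdot)\le w_1(s,\cdot)\quad\mbox{for all }s\le t .
\]
The function $\Lambda$ is nondecreasing and $\Lambda(t)\le t$. For $s\le t$ and $\eta\ge\Lambda(t)$,
\begin{equation}\label{incl}
\Omega_1(s-\eta)\subset\Omega_2(s),\qquad\Omega_2(s-\eta)\subset\Omega_1(s),\qquad|w_1(s)-w_2(s)|\le C\eta .
\end{equation}

\begin{thm}\label{lag}
For each $\gamma\in(0,1)$ there is $\delta_0>0$ such that $\Lambda(T)\le\delta^\gamma$ whenever $0<\delta\le\delta_0$ and $\tau_1,\tau_2\le\delta$.
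\end{thm}

Four lemmas prepare the proof. Fix $\delta\in(0,1/\me)$ with $\tau_1,\tau_2\le\delta$, and put
\[
\rho=\delta^4,\qquad L=|\log\delta|^{1/2},\qquad\lambda(t)=\Lambda(t)+\delta,\qquad U=u_1-u_2 .
\]
Constants will not depend on $\delta$. For $-4(T+1)\le t\le T$ define
\[
e(t)=t+\sum_{i=1}^2\Big(\cE(\Omega_i(t))+\int_0^{t_+}\|\partial_su_i\|_2^2\,ds\Big),\qquad
g(t,x)=L^2t+\sum_{i=1}^2\cG_x(\Omega_i(t)).
\]
Both functions increase in $t$. The total variation of $e$ is at most a constant $E$, and that of $g(\cdot,x)$ is at most $CL^2$.

\begin{lem}\label{velocity}
Let $b\in[0,T]$ and $\lambda=\lambda(b)$. There is a function $d_b\ge0$ on $[0,b]\times D$ such that
\begin{equation}\label{db}
|J_\rho v_2(s,x)-J_\rho v_1(s',x)|\le d_b(s,x)\quad\mbox{for }s,s'\in[0,b],\ |s-s'|\le\lambda,
\end{equation}
and, for every $a\in[0,b]$,
\begin{equation}\label{dbint}
\Big\|\int_a^bd_b\,ds\Big\|_8+\int_a^b\|d_b\|_2\,ds\le CL\lambda\big(e(b)-e(a-3\lambda)\big)^{1/2}+C\int_a^b\|U(s-\tau_2)\|_2\,ds .
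\end{equation}
\end{lem}

\begin{proof}
Put $s^-=s-3\lambda$ and $s^+=\min\{s+\lambda,b\}$. Denote the increments of $e$ and $g(\cdot,x)$ over $[s^-,s^+]$ by $[e](s)$ and $[g](s,x)$. Let $t_1=s'-\tau_1$, $t_2=s-\tau_2$ and $A=\Omega_1(s-2\lambda)$. Then $t_1\in[s-2\lambda,s^+]$ and $t_2\in[s-\lambda,s]$, so \eqref{incl} gives
\[
\Omega_i(s^-)\subset A\subset\Omega_i(t_i)\subset\Omega_i(s^+)\quad\mbox{for }i=1,2 .
\]
With $h_i(t)=f(\cdot,u_i(t))$, we decompose
\begin{align*}
v_2(s)-v_1(s')={}&(R_{\Omega_2(t_2)}-R_A)h_2(t_2)-(R_{\Omega_1(t_1)}-R_A)h_1(t_1)\\
&+R_A\big(h_1(t_2)-h_1(t_1)\big)+R_A\big(h_2(t_2)-h_1(t_2)\big).
\end{align*}
After mollification, the first two terms are bounded by $C[e]^{1/2}[g]^{1/2}$, by Lemma \ref{nested}. So is the third, since \eqref{moll} bounds it by
\[
CL\int_{s^-}^{s^+}\|\partial_tu_1\|_2\,dt\le CL(s^+-s^-)^{1/2}[e]^{1/2}.
\]
The last term does not depend on $s'$. Hence \eqref{db} holds with
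\[
d_b(s,x)=C[e](s)^{1/2}[g](s,x)^{1/2}+\big|J_\rho R_A\big(h_2(t_2)-h_1(t_2)\big)(x)\big| .
\]
The second summand has $L^8(D)$ norm at most $C\|U(s-\tau_2)\|_2$. By the monotonicity of $e$ and $g$,
\[
\int_a^b[e]\,ds\le4\lambda\big(e(b)-e(a-3\lambda)\big),\qquad\int_a^b[g](s,x)\,ds\le C\lambda L^2\quad\mbox{for every }x .
\]
Now \eqref{dbint} follows from the Cauchy--Schwarz inequality in $s$. For the first term on its left side we apply this inequality to $[e]^{1/2}[g]^{1/2}$ at each $x$. For the second we apply it to $[e]^{1/2}(\int_D[g]\,dx)^{1/2}$.
\end{proof}

Let $v_i^*$ and $r_i$ be the majorants from Lemma \ref{maximal}, so that $\|r_i\|_8\le C\delta$. For $0\le a\le b\le T$ and $t\in[0,b]$, set
\begin{equation}\label{Phi}
\Phi(t,x)=T(r_1+r_2)(x)+\int_0^ad_a(s,x)\,ds+\mathbf 1_{\{t>a\}}\int_{(a-\lambda(b))_+}^bd_b(s,x)\,ds .
\end{equation}

\begin{lem}\label{flux}
For a.e. $x$, if $0\le t'\le t\le b$ and $w_2(t',x)\ge w_1(t,x)$, then
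\[
|F_2(t',x)-F_1(t,x)|\le v_2^*(x)\big(w_2(t',x)-w_1(t,x)\big)+m_2(t',x)\,\Phi(t,x).
\]
\end{lem}

\begin{proof}
Fix $x$ and omit it from the notation. Let $s_i(y)$ be the first time at which $w_i$ reaches the level $y$. The substitution $y=w_i(s)$, $dy=u_i\,ds$ gives
\[
F_2(t')-F_1(t)=\int_{w_1(t)}^{w_2(t')}v_2(s_2(y))\,dy+\int_0^{w_1(t)}\big[v_2(s_2(y))-v_1(s_1(y))\big]dy .
\]
The first integral is bounded by $v_2^*(w_2(t')-w_1(t))$. In the second we replace $v_i$ by $J_\rho v_i$, with an error of at most $(r_1+r_2)w_1(t)\le T(r_1+r_2)m_2(t')$.

Let $0<y\le w_1(t)$ and $\bar s=\max\{s_1(y),s_2(y)\}\le t$. The definition of the lag gives $|s_1(y)-s_2(y)|\le\Lambda(\bar s)$. If $\bar s\le a$, the new integrand is bounded by $d_a(s_2(y))$. If $\bar s>a$, then $t>a$ and $s_2(y)>a-\lambda(b)$, and the integrand is bounded by $d_b(s_2(y))$. It remains to return to the variable $s=s_2(y)\le t'$, for which $dy=u_2\,ds\le m_2(t')\,ds$.
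\end{proof}

Lemmas \ref{velocity} and \ref{flux} also hold with the indices exchanged. We next control the term with $U$ in \eqref{dbint}, which comes from the buoyancy.

\begin{lem}\label{temp}
For every $b\in[0,T]$, we have $\|U\|_{L^2((0,b)\times D)}\le CL\lambda(b)$.
\end{lem}

\begin{proof}
Put $W=w_1-w_2$, $I(b)=\int_0^b\|U\|_2\,dt$ and $\Xi=L\lambda(b)+I(b)$. We combine \eqref{incl}, Lemma \ref{velocity} with $s'=s$, and Lemma \ref{flux} with $a=b$ and $t'=t$, for both orders of the indices. This gives
\begin{equation}\label{Xi}
\sup_{t\le b}\big(\|W\|_\infty+\|F_1-F_2\|_4\big)+\int_0^b\|v_1-v_2\|_2\,dt\le C\Xi .
\end{equation}
The field $Y=\nabla W-(F_1-F_2)$ satisfies $Y(0)=0$ and
\begin{equation}\label{Y}
\dv Y=U+\chi_1-\chi_2,\qquad Y_t=\nabla U-Uv_1-u_2(v_1-v_2).
\end{equation}
Since $u_i$ and $w_i$ vanish where $\chi_i=0$, both $(\chi_1-\chi_2)U$ and $(\chi_1-\chi_2)W$ are nonnegative. Write $X=\big\||v_1|Y\big\|_2$. Testing the first equation in \eqref{Y} with $U$, we get
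\begin{equation}\label{energy}
\frac12\frac d{dt}\|Y\|_2^2+\|U\|_2^2\le X\|U\|_2+C\|v_1-v_2\|_2\|Y\|_2 .
\end{equation}
To estimate $X$, test the same equation with $W|v_1|^2$. This function lies in $W_0^{1,q}(D)$ for $q<2$, and it is admissible because $Y$ lies in every $L^{q'}$ with $q'<\infty$. Since $\nabla W=Y+F_1-F_2$, we obtain
\[
X^2\le X\big(\|v_1\|_4\|F_1-F_2\|_4+2\|W\|_\infty\|v_1\|_H\big)+\|W\|_\infty\|U\|_2\|v_1\|_4^2 .
\]
By \eqref{Xi}, $X^2\le C\Xi^2+C\Xi\|U\|_2$, and so $X\|U\|_2\le\frac12\|U\|_2^2+C\Xi^2$. Integrating \eqref{energy} and using \eqref{Xi} again, we find
\begin{equation}\label{UXi}
\sup_{t\le b}\|Y\|_2+\|U\|_{L^2((0,b)\times D)}\le C\big(L\lambda(b)+I(b)\big).
\end{equation}
Hence $I(b)\le I((b-\sigma)_+)+C\sqrt\sigma\,(L\lambda(b)+I(b))$ for any $\sigma>0$. Fix $\sigma$ with $C\sqrt\sigma\le1/2$. After at most $T/\sigma+1$ iterations we get $I(b)\le CL\lambda(b)$, and \eqref{UXi} proves the lemma.
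\end{proof}

The following estimate is the main step.

\begin{lem}\label{step}
There is $C_*\ge1$ such that, for $0\le a\le b\le T$,
\begin{equation}\label{onestep}
\lambda(b)\le C_*L\lambda(a)+C_*L(b-a)^{1/8}\big(e(b)-e(a-4\lambda(b))\big)^{1/2}\lambda(b).
\end{equation}
\end{lem}

\begin{proof}
All space-time norms below are taken over $(0,b)\times D$. For $\eta\ge0$ put
\[
Z_\eta(t,x)=\big(w_2(t-\eta,x)-w_1(t,x)\big)_+,\qquad m^\eta(t,x)=m_2((t-\eta)_+,x),\qquad\psi(\eta)=\|Z_\eta\|_{L^4}.
\]
The function $\psi$ is nonincreasing, and $Z_\eta$ vanishes for $t\le\eta$ and on $\partial D$.

\smallskip\noindent
{\bf Step 1:} {\it An energy inequality.}
Subtract \eqref{weak} for $u_1$ at time $t$ from \eqref{weak} for $u_2$ at time $t-\eta$, and test with $Z_\eta$. Where $Z_\eta>0$ we have $\chi_2(t-\eta)=1\ge\chi_1(t)$. So, by Lemma \ref{flux},
\[
\frac12\frac d{dt}\|Z_\eta\|_2^2+\|\nabla Z_\eta\|_2^2\le\int_D\big(v_2^*Z_\eta+m^\eta\Phi\big)|\nabla Z_\eta| .
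\]
Moreover, $\|v_2^*Z_\eta\|_2\le C\|Z_\eta\|_4\le C\|Z_\eta\|_2^{1/2}\|\nabla Z_\eta\|_2^{1/2}$. The inequalities of Young and Gronwall, together with \eqref{lady}, give
\begin{equation}\label{cacc}
\psi(\eta)\le C\big\|m^\eta\,\Phi\,\mathbf 1_{\{Z_\eta>0\}}\big\|_{L^2}.
\end{equation}
In particular $\psi(0)\le C\|\Phi\|_{L^8}$.

\smallskip\noindent
{\bf Step 2:} {\it Iteration over the time shift.}
Fix $\epsilon=\min\{1/4,\sigma_0/48\}$, and let $\eta'>\eta$. At a point where $Z_{\eta'}>0$ we have $t>\eta'$ and $x\in\Omega_2(t-\eta')$. There Lemma \ref{mono} gives
\[
Z_\eta\ge\int_{t-\eta'}^{t-\eta}u_2(s,x)\,ds\ge C^{-1}(\eta'-\eta)\,(m^{\eta'})^{1+\epsilon}.
\]
Since $(1+\epsilon)^2\le1+3\epsilon$ and $m_2$ is bounded, it follows that
\[
m^{\eta'}\le C\Big(\frac{Z_\eta}{\eta'-\eta}\Big)^{1+\epsilon}(m^{\eta'})^{-3\epsilon}\quad\mbox{on }\{Z_{\eta'}>0\}.
\]
By Lemma \ref{moment}, the last factor is bounded in $L^{16}$ on this set. We have $\frac18+\frac{1+\epsilon}4+\frac1{16}\le\frac12$, so \eqref{cacc} and H\"older's inequality yield
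\[
\psi(\eta')\le C\|\Phi\|_{L^8}\,(\eta'-\eta)^{-1-\epsilon}\,\psi(\eta)^{1+\epsilon}.
\]
By \eqref{stam} and the bound on $\psi(0)$, we have $\psi(\eta)=0$ for $\eta=C\|\Phi\|_{L^8}$. For this $\eta$, therefore, $w_2(t-\eta)\le w_1(t)$ for all $t\le b$.

\smallskip\noindent
{\bf Step 3:} {\it The size of $\Phi$.}
By Lemmas \ref{velocity} and \ref{temp}, the first two terms in \eqref{Phi} have $L^8(D)$ norm at most $CL\lambda(a)$. With $a'=(a-\lambda(b))_+$, the integral in the third term has $L^8(D)$ norm at most
\[
CL\lambda(b)\big(e(b)-e(a-4\lambda(b))\big)^{1/2}+C(b-a')^{1/2}L\lambda(b).
\]
Here $b-a'\le e(b)-e(a-4\lambda(b))$. This term is present only for $t\in(a,b]$, which produces the factor $(b-a)^{1/8}$. So $\|\Phi\|_{L^8}$ is bounded by a multiple of the right side of \eqref{onestep}. Exchanging the indices gives the same bound for the opposite shift. As $\delta\le\lambda(a)$, \eqref{onestep} follows.
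\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
Put $\ell=L^{-9}$, $\theta=L^{-7/4}$ and $M=2C_*L$. We take $\delta$ small, so that $L$ is large. We claim that
\begin{equation}\label{grow}
\lambda(b)\le M\lambda(a)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $b-a\le3\ell$;
\item[(b)] $e(b)-e(a-\ell)\le\theta$ and $\lambda(b)\le\ell/4$;
\item[(c)] $e(b)-e(a-\ell)\le\theta$ and $\lambda(a)\le\delta^\gamma$.
\end{itemize}
In case (a), the coefficient of $\lambda(b)$ on the right of \eqref{onestep} is at most $CL^{-1/8}$. In case (b) we have $b-a\le\theta$, and the coefficient is at most $C_*L\theta^{5/8}=C_*L^{-3/32}$. Both bounds are below $1/2$, which gives \eqref{grow}.

In case (c), choose $a=b_0<\dots<b_n=b$ with gaps at most $3\ell$. If $\lambda(b_j)\le M\lambda(a)$, then (a) gives $\lambda(b_{j+1})\le M^2\delta^\gamma\le\ell/4$. So (b) applies on $[a,b_{j+1}]$ and gives $\lambda(b_{j+1})\le M\lambda(a)$. The claim follows by induction.

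Since $e$ is increasing, there are points $0=T_0<\dots<T_n=T$, with $n\le E/\theta+1$, such that $e$ oscillates by at most $\theta$ on each open interval $(T_k,T_{k+1})$. If $T_{k+1}-T_k>3\ell$, we insert the points $T_k+2\ell$ and $T_{k+1}-\ell$. This divides $[0,T]$ into at most $3n$ intervals $[a,b]$, each satisfying either (a) or the first condition in (c). Now
\[
\log M^{3n}=O(L^{7/4}\log L)=o(|\log\delta|),
\]
so $M^{3n}\delta\le\delta^\gamma$ for small $\delta$. Starting from $\lambda(0)=\delta$, we may therefore apply \eqref{grow} on these intervals in turn, the second condition in (c) being satisfied at every stage. We arrive at $\lambda(T)\le\delta^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Theorem \ref{lag} applies to two weak solutions with every small $\delta$. Hence $\Lambda(T)=0$ and $w_1=w_2$. It follows that $u_1=u_2$ and $\Omega_1(t)=\Omega_2(t)$, and then $v_1=v_2$ by \eqref{stokes}. This proves uniqueness.

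For existence, let $(u^\tau,v^\tau)$ be the $\tau$-solutions of Proposition \ref{delay}. They are bounded in $H^1(Q)\cap L^\infty(Q)$. By Theorem \ref{lag}, for small $\tau$ and $\tau'\le\tau$, the lag between the $\tau$-solution and the $\tau'$-solution is at most $\tau^\gamma$. So $w^\tau$ converges uniformly, as $\tau\to0$, to a continuous function $w$ with
\begin{equation}\label{rate}
w(t-\tau^\gamma)\le w^\tau(t),\qquad w^\tau(t-\tau^\gamma)\le w(t)\quad\mbox{for }t\le T .
\end{equation}
Moreover, $u^\tau\to u=w_t$ weakly in $H^1(Q)$ and strongly in $C([0,T];L^2(D))$.

Define $\Omega(t)$ from $w$. For $t<T$ and small $\tau$, \eqref{rate} shows that the sets $\Omega^\tau(t)$, $\Omega^\tau(t-\tau)$ and $\Omega(t)$ all lie between $\Omega(t-2\tau^\gamma)$ and $\Omega(t+\tau^\gamma)$. The monotone functions $|\Omega(\cdot)|$ and $\cE(\Omega(\cdot))$ are continuous outside a countable set. At their common points of continuity, $\chi^\tau(t)\to\chi(t)$ in $L^1(D)$ and, by Lemma \ref{nested},
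\[
v^\tau(t)\to v(t):=R_{\Omega(t)}f(\cdot,u(t))\quad\mbox{in }H .
\]
Thus \eqref{weak} holds at these times. It extends to all $t$ because $\chi$ is left continuous. So $(u,v)$ is a weak solution, and Theorem \ref{thm2} follows from \eqref{rate}.
\end{proof}

\section{Appendix}

Here we construct the delayed solutions used above. The Stefan condition is approximated by a fast reaction, as in \cite{HHP}.

\begin{prop}\label{delay}
For every $\tau\in(0,1]$ there is a $\tau$-solution $(u^\tau,v^\tau)$ on $[0,T]$. It satisfies $0\le u^\tau\le\max u_0$, and $\|u^\tau\|_{H^1(Q)}$ is bounded independently of $\tau$.
\end{prop}

\begin{proof}
In the first two steps, $v\in L^\infty(0,T;H)$ is a given divergence-free field with $|v|\le v^*\in L^8(D)$.

\smallskip\noindent
{\bf Step 1:} {\it The approximate problem.}
For $k\ge1$ consider
\begin{equation}\label{pen}
u_t+v\cdot\nabla u-\Delta u=-qu,\qquad q=k\,\mathbf 1_{K_0}\exp\Big(-k\int_0^tu\,ds\Big),
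\end{equation}
with $u=u_0$ on the parabolic boundary. Linear parabolic theory \cite{LSU}, the contraction principle and the maximum principle give a unique solution $u=u_k\in H^1(Q)\cap L^2(0,T;H^2(D))$ with $0\le u\le\max u_0$.

Let $X=\big\||v|\nabla u\big\|_2$. Multiplying \eqref{pen} by $|v|^2u$ and discarding the absorption term, we find
\[
X^2\le C\|v\|_4^2\|u_t\|_2+C\big(\|v\|_H+\|v\|_4^2\big)X,\quad\mbox{so that}\quad X^2\le C+C\|u_t\|_2 .
\]
Multiplying \eqref{pen} by $u_t$ and using $q_t\le0$, we then get
\[
\|u_t\|_2^2+\frac12\frac d{dt}\int_D\big(|\nabla u|^2+qu^2\big)\le X\|u_t\|_2\le\frac12\|u_t\|_2^2+C .
\]
Since $qu^2=0$ at $t=0$, the functions $u_k$ are bounded in $H^1(Q)$. The bound depends only on the data, on $T$ and on $\sup_t\|v(t)\|_H$.

\smallskip\noindent
{\bf Step 2:} {\it The limit $k\to\infty$.}
Along a subsequence, $u_k\to u$ weakly in $H^1(Q)$ and strongly in $C([0,T];L^2(D))$. The function $u_k$ satisfies \eqref{weak} with $\chi$ replaced by $1-\mathbf 1_{K_0}\me^{-kw_k}$. Fix $t$. In the limit, $u$ satisfies \eqref{weak} with $\chi$ replaced by some $\tilde\chi$, where $0\le\tilde\chi\le1$ and $\tilde\chi=1$ a.e. on $\Omega(t)$. We must show that $\tilde\chi=0$ a.e. on $K_0\cap\{w=0\}$.

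Let $x$ be an interior point of $K_0$ which is a Lebesgue point of $\tilde\chi$ and a point of density one of $\{w=0\}$. As $R\to0$, every point of $B_R(x)$ is within distance $o(R)$ of a zero of $w$. Since $|F|\le v^*w$, the Harnack inequality \eqref{harnack} gives $\sup_{B_R(x)}w=o(R^2)$. Take a nonzero $\xi\in C_c^\infty(B_1(0))$ with $\xi\ge0$, and put $\xi_R=\xi((\cdot-x)/R)$. Then
\[
\int\tilde\chi\,\xi_R\le\int w\,\Delta\xi_R+\int F\cdot\nabla\xi_R\le o(R^2)\Big(1+R^{-1}\int_{B_R(x)}v^*\Big)=o(R^2).
\]
Hence $\tilde\chi(x)=0$. So $u$ solves the Stefan problem with drift $v$.

\smallskip\noindent
{\bf Step 3:} {\it The delayed coupling.}
On $[0,\tau]$, formula \eqref{stokes} determines $v$ from the initial data. Suppose that $v$ is known on $[0,j\tau]$, and that $u$ has been obtained there as the limit of a subsequence of $(u_k)$. Then \eqref{stokes} determines $v$ on $[0,(j+1)\tau]$, and Lemma \ref{maximal} provides a majorant $v^*$. The solutions of \eqref{pen} on the longer interval extend the previous ones. Hence a further subsequence converges to an extension of $u$.

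After finitely many steps we obtain a $\tau$-solution on $[0,T]$. Since $0\le u\le\max u_0$, the norm $\|v(t)\|_H\le C\|f(\cdot,u(t-\tau))\|_2$ is bounded in terms of the data alone. The bound of Step 1 is therefore independent of $\tau$.
\end{proof}

\end{document}
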